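\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[Self-improvement by decomposing the weight]{Self-improving Poincar\'e inequalities by decomposing the weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P\'erez and Rela proved that a generalized Poincar\'e inequality
\[
\frac1{|Q|}\int_Q|f-f_Q|\le a(Q)
\]
improves to a strong $L^p(w)$ estimate when $w\in A_\infty$ and the functional $a$ preserves smallness. Lerner, Lorist and Ombrosi removed the $A_\infty$ hypothesis and improved the constant by means of sparse domination. We give a short direct proof of this stronger form of the theorem. The Calder\'on--Zygmund lemma is applied to a single bounded weight, supplied by duality, and never to $f$. The triangle inequality then produces a finite telescoping sum. The same argument covers oscillations with respect to polynomials.
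\end{abstract}

\maketitle

\section{Introduction and Main Results}

The regularity theory of Fabes, Kenig and Serapioni \cite{FKS} for degenerate elliptic equations rests on weighted Poincar\'e and Poincar\'e--Sobolev inequalities. Franchi, P\'erez and Wheeden \cite{FPW} showed that many such inequalities follow from an unweighted estimate
\begin{equation}\label{eq:start}
\frac1{|Q|}\int_Q|f-f_Q|\le a(Q)\qquad\text{for every cube }Q\subset\mathbb R^n,
\end{equation}
where $f_Q$ is the average of $f$ over $Q$ and $a$ is a functional on cubes with values in $[0,\infty)$. Their summability condition on $a$ leads to estimates of weak type. To reach the strong norm, P\'erez and Rela \cite{PR} introduced the following refinement.

\begin{definition}
Let $L>1$. A family $\{Q_i\}$ of pairwise disjoint subcubes of $Q$ is \emph{$L$-small} if $\sum_i|Q_i|\le |Q|/L$. Given a weight $w$ and $1\le p,s<\infty$, we write $a\in SD_p^s(w)$ if there is $C\ge1$ such that
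\begin{equation}\label{eq:SD}
\Big(\sum_i a(Q_i)^p\,w(Q_i)\Big)^{1/p}\le C\,L^{-1/s}\,a(Q)\,w(Q)^{1/p}
\end{equation}
for all cubes $Q$, all $L>1$ and all $L$-small families in $Q$. The least such $C$ is denoted by $\|a\|$.
\end{definition}

Requiring $C\ge1$ loses nothing; see Remark \ref{rem:norm}. The model example is $a(Q)=\ell(Q)^\alpha(\mu(Q)/w(Q))^{1/p}$, where $\mu$ is a Radon measure, $w>0$ and $0<\alpha\le n$. It belongs to $SD_p^{n/\alpha}(w)$ with $\|a\|=1$, because the cubes of an $L$-small family have side length at most $L^{-1/n}\ell(Q)$.

The main theorem of \cite{PR} is the following.

\begin{theorem}[{\cite[Theorem 1.5]{PR}}]\label{thm:PR}
Let $w\in A_\infty$, $p\ge1$, $s>1$ and $a\in SD_p^s(w)$. If $f\in L^1_{\rm loc}(\mathbb R^n)$ satisfies \eqref{eq:start}, then for every cube $Q$
\[
\Big(\frac1{w(Q)}\int_Q|f-f_Q|^p\,w\Big)^{1/p}\le C_n\,s\,\|a\|^s\,a(Q).
\]
\end{theorem}

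P\'erez and Rela conjectured that the $A_\infty$ hypothesis is superfluous. After a partial result of Mart\'inez-Perales \cite{MP}, this was confirmed by Lerner, Lorist and Ombrosi \cite[Theorem 5.3]{LLO}, who also replaced $\|a\|^s$ by $\|a\|$. Theirs is the version used in recent work such as \cite{CPZ,CGP}, and their proof is the simplest earlier one that we know.

\subsection{Generalized \texorpdfstring{$(p,p)$}{(p,p)} Poincar\'e for arbitrary weights}

Our purpose is to give a simpler proof of the theorem in this stronger form. Since $\|a\|\le\|a\|^s$, it contains Theorem \ref{thm:PR}.

\begin{theorem}\label{thm:main}
Let $w$ be any weight, $1\le p,s<\infty$ and $a\in SD_p^s(w)$. If $f\in L^1_{\rm loc}(\mathbb R^n)$ satisfies \eqref{eq:start}, then for every cube $Q$ with $w(Q)>0$
\[
\Big(\frac1{w(Q)}\int_Q|f-f_Q|^p\,w\Big)^{1/p}\le 2^{n+2}\,s\,\|a\|\,a(Q).
\]
\end{theorem}

The earlier proofs decompose the function $f$. The one in \cite{PR}, modelled on Journ\'e's proof \cite{J} of the John--Nirenberg theorem, absorbs a supremum over all cubes. That supremum must first be shown to be finite, which is done by perturbing $a$ and using the reverse H\"older inequality for $w$. The proof in \cite{LLO} passes through a pointwise bound of $|f-f_Q|$ by a sum over a sparse family, deduced from a general domination principle. This bound can also be obtained from the classical iteration of John and Nirenberg \cite{JN}. In either case the family is built recursively: a new function is decomposed inside each selected cube, there are infinitely many generations, and one checks that the process stops at almost every point.

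We decompose the weight instead. By duality it is enough to estimate $\int_Q|f-f_Q|\,g$ for a bounded weight $g$. We use the Calder\'on--Zygmund cubes of this one function at the heights $2^kg_Q$. They are all defined at once, they are $2^k$-small by Chebyshev's inequality, and only finitely many heights occur. Consecutive heights are compared by the triangle inequality. Thus, at the price of the converse of H\"older's inequality, the recursive construction, the pointwise bound and the a priori estimate all disappear.

The idea has classical antecedents. Cutting one function at the heights $2^k$ is how atomic decompositions of Hardy spaces are obtained \cite{C,H}, and pairing such a decomposition with a function of bounded mean oscillation is standard in $H^1$--$BMO$ duality, which in turn implies the John--Nirenberg theorem \cite[Chapter IV, \S\S1--2]{S}. The estimate \eqref{eq:form} implicit in our proof is a local dyadic relative of the duality inequalities for sharp maximal functions in \cite{S} and \cite{L}. The geometric series at the end is the same as in \cite{LLO}. What we add is the observation that the cubes of the dual function are exactly the small families that \eqref{eq:SD} asks for. None of the results just mentioned is used in the proof.

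As in \cite{PR}, the linear growth in $s$ yields a John--Nirenberg inequality.

\begin{corollary}\label{cor:JN}
Let $a$ be positive and increasing with respect to inclusion. If $f\in L^1_{\rm loc}(\mathbb R^n)$ satisfies \eqref{eq:start}, then for every cube $Q$
\[
\frac1{|Q|}\int_Q\exp\Big(\frac{|f-f_Q|}{2^{n+3}e\,a(Q)}\Big)\le2 .
\]
\end{corollary}

\subsection{Oscillations with respect to polynomials}

Fix an integer $m\ge0$, and let $P_Qf$ be the orthogonal projection of $f$ on $Q$ onto the polynomials of degree at most $m$. Changing one line of the proof gives \cite[Theorem 1.24]{PR}, again in the improved form of \cite{LLO}.

\begin{theorem}\label{thm:poly}
Let $w$ be any weight, $1\le p,s<\infty$ and $a\in SD_p^s(w)$. Suppose that $f\in L^1_{\rm loc}(\mathbb R^n)$ satisfies $\frac1{|Q|}\int_Q|f-P_Qf|\le a(Q)$ for all cubes $Q$. Then for every cube $Q$ with $w(Q)>0$
\[
\Big(\frac1{w(Q)}\int_Q|f-P_Qf|^p\,w\Big)^{1/p}\le C_{n,m}\,s\,\|a\|\,a(Q).
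\]
\end{theorem}

\subsection{Outline}

Section \ref{sec:prelim} recalls the two textbook facts that we need. Theorem \ref{thm:main} and Corollary \ref{cor:JN} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:poly} in Section \ref{sec:poly}.

\section{Preliminaries and two classical facts}\label{sec:prelim}

Cubes are half-open and have sides parallel to the axes. The dyadic subcubes of $Q$ are $Q$ itself and the cubes obtained from it by repeated bisection of all sides. A weight is a nonnegative locally integrable function, and $w(E)=\int_Ew$. All integrals and averages are taken with respect to Lebesgue measure.

The first fact is the converse of H\"older's inequality. For $1\le p<\infty$ and any measurable $u\ge0$,
\begin{equation}\label{eq:dual}
\Big(\int_Qu^p\,w\Big)^{1/p}=\sup\Big\{\int_Qu\,hw:\ h\ge0,\ \|h\|_{L^{p'}(Q,w)}\le1\Big\},
\end{equation}
whether or not the two sides are finite. The supremum may be restricted to those $h$ for which $hw$ is bounded: replace $h$ by $h\chi_{\{hw\le N\}}$ and use monotone convergence.

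The second fact is the Calder\'on--Zygmund lemma.

\begin{lemma}\label{lem:CZ}
Let $g\ge0$ be integrable on $Q$ with $g_Q>0$, and let $L\ge1$. The maximal dyadic subcubes $R$ of $Q$ such that $g_R\ge Lg_Q$ are pairwise disjoint and satisfy $\sum_R|R|\le|Q|/L$. If $L>1$, then $g_R\le2^nLg_Q$ for each of them, and $g\le Lg_Q$ almost everywhere on $Q\setminus\bigcup R$.
\end{lemma}

\begin{proof}
Maximal dyadic cubes are disjoint, so $Lg_Q\sum_R|R|\le\int_Qg=g_Q|Q|$. If $L>1$, then $R\ne Q$, and the average of $g$ over the parent of $R$ is less than $Lg_Q$. This gives the bound for $g_R$. The last assertion follows from the Lebesgue differentiation theorem.
\end{proof}

\begin{remark}\label{rem:norm}
The definition in \cite{PR} does not impose $C\ge1$, but the case $C<1$ is trivial. Join $Q$ to $2Q$ by a strictly increasing chain of $j+1$ concentric cubes and apply \eqref{eq:SD} to each consecutive pair. This gives $a(Q)w(Q)^{1/p}\le C^j a(2Q)w(2Q)^{1/p}$ for every $j\ge1$. Hence, if $C<1$ and $w(Q)>0$, then $a(Q)=0$, and by \eqref{eq:start} both sides of the conclusion of Theorem \ref{thm:PR} vanish.
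\end{remark}

\section{The proof of Theorem \ref{thm:main} and its corollary}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $Q$ and put $A=\|a\|\,a(Q)\,w(Q)^{1/p}$. By \eqref{eq:dual}, it suffices to show that
\begin{equation}\label{eq:goal}
\int_Q|f-f_Q|\,g\le2^{n+2}sA
\end{equation}
whenever $g=hw$ is bounded, $h\ge0$ and $\|h\|_{L^{p'}(Q,w)}\le1$. We may assume that $g_Q>0$.

For $k\ge0$, let $\F_k$ be the family of maximal dyadic subcubes $R$ of $Q$ with $g_R\ge2^kg_Q$, and set
\[
J_k=\sum_{R\in\F_k}\int_R|f-f_R|\,g .
\]
Since $\F_0=\{Q\}$, the left side of \eqref{eq:goal} is $J_0$. Since $g$ is bounded, $\F_k$ is empty and $J_k=0$ for large $k$. By maximality, each cube of $\F_{k+1}$ lies in exactly one cube of $\F_k$.

Fix $R\in\F_k$, and let $R'$ run over the cubes of $\F_{k+1}$ contained in $R$. As $2^kg_Q\le g_R$, Lemma \ref{lem:CZ} with $L=2^{k+1}$ gives
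\begin{equation}\label{eq:g}
g_{R'}\le2^{n+1}g_R,\qquad\qquad g\le2g_R\quad\text{a.e. on }E=R\setminus\textstyle\bigcup R'.
\end{equation}
On each $R'$ we have the triangle inequality
\begin{equation}\label{eq:triangle}
|f-f_R|\le|f-f_{R'}|+\frac1{|R'|}\int_{R'}|f-f_R| .
\end{equation}
Integrating it against $g$ and then using \eqref{eq:g}, we get
\begin{align*}
\int_R|f-f_R|\,g
&\le\sum_{R'}\int_{R'}|f-f_{R'}|\,g+\sum_{R'}g_{R'}\int_{R'}|f-f_R|+\int_E|f-f_R|\,g\\
&\le\sum_{R'}\int_{R'}|f-f_{R'}|\,g+2^{n+1}g_R\int_R|f-f_R| .
\end{align*}
By \eqref{eq:start}, $g_R\int_R|f-f_R|\le a(R)\int_Rg$. Now sum over $R\in\F_k$ and apply H\"older's inequality:
\begin{align*}
J_k&\le J_{k+1}+2^{n+1}\int_Q\Big(\sum_{R\in\F_k}a(R)\chi_R\Big)hw\\
&\le J_{k+1}+2^{n+1}\Big(\sum_{R\in\F_k}a(R)^p\,w(R)\Big)^{1/p}
\le J_{k+1}+2^{n+1}\,2^{-k/s}A .
\end{align*}
For $k\ge1$ the last step is \eqref{eq:SD}, because $\F_k$ is $2^k$-small by Lemma \ref{lem:CZ}. For $k=0$ it holds because $\|a\|\ge1$. Adding these inequalities until $J_{k+1}=0$ yields
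\[
J_0\le\frac{2^{n+1}A}{1-2^{-1/s}}\le2^{n+2}sA,
\]
since $1-2^{-t}\ge t/2$ for $0\le t\le1$. This is \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:JN}]
For every integer $j\ge1$, an increasing functional satisfies \eqref{eq:SD} with $w=1$, $p=s=j$ and $C=1$. Theorem \ref{thm:main} and the inequality $j^j\le e^jj!$ give
\[
\frac1{j!}\,\frac1{|Q|}\int_Q\Big(\frac{|f-f_Q|}{2^{n+3}e\,a(Q)}\Big)^j\le\frac{j^j}{j!\,(2e)^j}\le2^{-j}.
\]
It remains to sum the exponential series.
\end{proof}

\begin{remark}
If one telescopes before using any hypothesis on $a$, the proof of Theorem \ref{thm:main} shows that every $f\in L^1(Q)$ and every bounded $g\ge0$ with $g_Q>0$ satisfy
\begin{equation}\label{eq:form}
\int_Q|f-f_Q|\,g\le2^{n+1}\sum_{k\ge0}\sum_{R\in\F_k}g_R\int_R|f-f_R| ,
\end{equation}
with cubes that do not depend on $f$. So $L^p(w)$ can be replaced by any norm of the form $\|u\|=\sup_{g\in G}\int_Q|u|g$, where $G$ is a set of bounded weights; compare the Banach function norms of \cite[Theorem 5.3]{LLO}. Unlike the pointwise bound of \cite{LLO}, the argument does not apply as it stands to quasi-norms such as $L^p(w)$ with $p<1$, which lie outside the range of Theorem \ref{thm:PR}.
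\end{remark}

\section{The extension to polynomials}\label{sec:poly}

Choose a real orthonormal basis of the polynomials of degree at most $m$ in $L^2([0,1)^n)$. Translating and dilating it, we obtain an orthonormal basis $\{\phi_\alpha\}$ of the same space in $L^2(R,dx/|R|)$, for any cube $R$. For $u\in L^1(R)$ the projection is
\[
P_Ru=\sum_\alpha\Big(\frac1{|R|}\int_Ru\,\phi_\alpha\Big)\phi_\alpha .
\]
It fixes the polynomials of degree at most $m$, and
\begin{equation}\label{eq:proj}
\|P_Ru\|_{L^\infty(R)}\le\frac{\gamma}{|R|}\int_R|u|,
\end{equation}
where $\gamma=\sum_\alpha\|\phi_\alpha\|_{L^\infty(R)}^2\ge1$ depends only on $n$ and $m$.

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Keep $A$, $g$ and $\F_k$ as in Section \ref{sec:proof}, and put
\[
J_k=\sum_{R\in\F_k}\int_R|f-P_Rf|\,g .
\]
For $R'\subset R$ we have $P_{R'}f-P_Rf=P_{R'}(f-P_Rf)$. Hence \eqref{eq:proj} gives, on $R'$,
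\[
|f-P_Rf|\le|f-P_{R'}f|+\frac{\gamma}{|R'|}\int_{R'}|f-P_Rf| .
\]
Using this in place of \eqref{eq:triangle}, together with \eqref{eq:g} and the hypothesis on $f$, we find for $R\in\F_k$ that
\[
\int_R|f-P_Rf|\,g\le\sum_{R'}\int_{R'}|f-P_{R'}f|\,g+2^{n+1}\gamma\,a(R)\int_Rg .
\]
As before, H\"older's inequality and \eqref{eq:SD} give $J_k\le J_{k+1}+2^{n+1}\gamma\,2^{-k/s}A$, so $J_0\le2^{n+2}\gamma sA$. By \eqref{eq:dual}, the theorem holds with $C_{n,m}=2^{n+2}\gamma$.
\end{proof}

\begin{thebibliography}{FPW98}

\bibitem[CGP26]{CGP}
A. Claros, I. Gardeazabal-Guti\'errez and C. P\'erez, \emph{Logarithmic Poincar\'e--Sobolev inequalities}, preprint (2026), arXiv:2611.38625.

\bibitem[CPZ26]{CPZ}
A. Claros, C. P\'erez and L. Zheng, \emph{From generalized Poincar\'e to Poincar\'e--Sobolev inequalities via self-improving methods}, preprint (2026), arXiv:2606.08556.

\bibitem[Coi74]{C}
R. R. Coifman, \emph{A real variable characterization of $H^p$}, Studia Math. \textbf{51} (1974), 269--274.

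\bibitem[FKS82]{FKS}
E. B. Fabes, C. E. Kenig and R. P. Serapioni, \emph{The local regularity of solutions of degenerate elliptic equations}, Comm. Partial Differential Equations \textbf{7} (1982), 77--116.

\bibitem[FPW98]{FPW}
B. Franchi, C. P\'erez and R. L. Wheeden, \emph{Self-improving properties of John--Nirenberg and Poincar\'e inequalities on spaces of homogeneous type}, J. Funct. Anal. \textbf{153} (1998), 108--146.

\bibitem[Her74]{H}
C. Herz, \emph{$H_p$-spaces of martingales, $0<p\le1$}, Z. Wahrscheinlichkeitstheorie verw. Gebiete \textbf{28} (1974), 189--205.

\bibitem[JN61]{JN}
F. John and L. Nirenberg, \emph{On functions of bounded mean oscillation}, Comm. Pure Appl. Math. \textbf{14} (1961), 415--426.

\bibitem[Jou83]{J}
J.-L. Journ\'e, \emph{Calder\'on--Zygmund operators, pseudo-differential operators and the Cauchy integral of Calder\'on}, Lecture Notes in Math. 994, Springer, 1983.

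\bibitem[Ler04]{L}
A. K. Lerner, \emph{Weighted norm inequalities for the local sharp maximal function}, J. Fourier Anal. Appl. \textbf{10} (2004), 465--474.

\bibitem[LLO22]{LLO}
A. K. Lerner, E. Lorist and S. Ombrosi, \emph{Operator-free sparse domination}, Forum Math. Sigma \textbf{10} (2022), e15; arXiv:2106.16202.

\bibitem[MP19]{MP}
J. C. Mart\'inez-Perales, \emph{A note on generalized Poincar\'e-type inequalities with applications to weighted improved Poincar\'e-type inequalities}, arXiv:1907.12435.

\bibitem[PR19]{PR}
C. P\'erez and E. Rela, \emph{Degenerate Poincar\'e--Sobolev inequalities}, Trans. Amer. Math. Soc. \textbf{372} (2019), 6087--6133; arXiv:1805.10388.

\bibitem[Ste93]{S}
E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\end{thebibliography}

\end{document}
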